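\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ib}{{\mathbf i}}
\newcommand{\jb}{{\mathbf j}}
\newcommand{\db}{{\mathbf d}}
\newcommand{\kb}{{\mathbf k}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Fat points and the box-ball system]
{Fat points in products of projective spaces:\\
dimension formulas in terms of the box-ball system}
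\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve the interpolation problem for points on a rational
normal curve in a product of projective spaces whose dimensions differ by at
most one. The number of points, their multiplicities and the multidegree are
arbitrary. We identify the dual of the linear system with a space of
coinvariants for a loop algebra, and show that this space has a basis labeled by
the states of a box-ball system which survive a given number of moves. The
resulting dimension formula has no signs and does not depend on the position of
the points. It gives the Hilbert function of any union of multiple rulings of a
balanced rational normal scroll, and the dimension of every linear system on
$\PP^n\times\PP^{n+1}$ with $n+3$ general multiple points.
\end{abstract}
\maketitle

\section{Introduction}

Polynomial interpolation and representation theory often count the same spaces.
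The basic problem of interpolation is to find the dimension of the space of
forms of a given degree which have given multiplicities at a finite set of
points. The conditions imposed by different points may be dependent, and the
dimension is unknown in general, even for general points of the plane. For
certain configurations the dependencies come from the action of a Lie algebra,
and one can then hope for an exact answer.

The best understood configuration consists of points on a rational normal curve
in $\PP^n$. It includes the case of $n+3$ general points. Catalisano, Ellia and
Gimigliano \cite{CEG} computed the Hilbert function by a recursive procedure,
and found that it does not depend on the position of the points on the curve.
Castravet and Tevelev \cite{CT} gave generators for the Cox ring of the blow-up.
For $n+3$ points the dimensions are Verlinde numbers for $\mathfrak{sl}_2$, and
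Sturmfels and Xu \cite{SX} expressed them as numbers of lattice points. For any
number of points, Laface, Postinghel and Santana S\'anchez \cite{LPS} obtained a
closed formula. It is an alternating sum over joins of secant varieties of the
curve with linear spans of the points.

Less is known for products of projective spaces. Linear systems on $(\PP^1)^m$
were studied in \cite{LM}. For $\PP^n\times\PP^{n+1}$ the counterpart of the
configuration above is a set of $n+3$ general points, which lie on a rational
curve of bidegree $(n,n+1)$. The blow-ups of these products were investigated in
\cite{GPP,PP}. It is shown in \cite{PP} that bilinear secant varieties of this
curve play a central role in their birational geometry, and questions are raised
there about higher dimensions. To our knowledge, for two or more factors neither
a dimension formula nor the independence of the position of the points has been
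available outside special cases. Such cases include points on the diagonal of
$(\PP^1)^m$ and at most $n+2$ points of $(\PP^n)^m$, which reduce to the
Clebsch--Gordan and Pieri rules.

Our purpose is to give the complete answer for the products
\begin{equation}\label{eq:X}
X=\PP^{n_1}\times\cdots\times\PP^{n_m},\qquad
1\le n_1\le\cdots\le n_m\le n_1+1 .
\end{equation}
Let us describe it. Take $N>n_m$ distinct points on the curve $C\subset X$ which
is the image of $\PP^1$ under the complete linear systems of degrees
$n_1,\ldots,n_m$. Let $\Lc(\db,\kb)$ be the space of forms of multidegree
$\db=(d_1,\ldots,d_m)$ having multiplicity at least $k_p$ at the $p$-th point,
where $0\le k_p\le|\db|=\sum_cd_c$. Place $N$ boxes in a row, the $p$-th of
capacity $|\db|-k_p$. A state is a distribution among the boxes of $d_c$ balls
of color $c$, for $1\le c\le m$. A move of color $c$ carries each ball of that
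color to the nearest available place in a box to its right. It is impossible if
some ball finds no place. We perform moves of colors $1,2,\ldots,m,1,2,\ldots$
in this order. This is the box-ball system of \cite{TS,HHIKTT}, confined to a
finite interval. We prove that
\begin{equation}\label{eq:main}
\dim\Lc(\db,\kb)=
\#\Bigl\{\text{states for which the first }\sum_{c=1}^m(N-n_c-1)
\text{ moves are possible}\Bigr\}
\end{equation}
(see Theorem \ref{thm:main}). The formula holds for every choice of distinct
points on $C$. For $m=1$ it gives the dimensions computed in \cite{CEG,LPS} by a
rule without cancellation. For $m\ge2$ it also determines the Hilbert function
of multiple rulings of a balanced scroll, and the dimensions of all linear
systems with $n+3$ general points on $\PP^n\times(\PP^{n+1})^{m-1}$.

The proof does not use the geometry of the base locus. By apolarity, the dual of
$\Lc(\db,\kb)$ is a weight space in the quotient of a tensor product of
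evaluation modules by the images of finitely many commuting currents. The
condition on the $n_c$ in \eqref{eq:X} allows us to obtain these currents from
the Chevalley generators of $\widehat{\mathfrak{sl}}_{m+1}$ by a single sequence
of simple reflections. A global basis constructed by Kashiwara \cite{K}
specializes to a basis of the tensor product whenever the points are distinct.
We show that it is compatible with the quotient defined by any sequence of
reflections, so that the dimension can be read off from the crystal. The last
step uses the observation of Hatayama, Kuniba and Takagi \cite{HKT} that the
box-ball dynamics factorizes into reflections. When $n_m\ge n_1+2$ the currents
are in general not of the required form, and we do not treat that case.

The text is organized as follows. Section \ref{sec:2} is devoted to the spaces
of coinvariants attached to sequences of reflections. In Section \ref{sec:3} we
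choose a particular sequence, derive \eqref{eq:main}, and apply it to scrolls
and to general points. The Appendix contains a lemma on global bases for
$\mathfrak{sl}_2$.

\section{Coinvariants of tensor products of evaluation modules}\label{sec:2}

This section concerns representations only. We attach a space of coinvariants to
each finite sequence of simple reflections, and construct one basis of the
tensor product which is compatible with all of these spaces.

\subsection{Symmetric tensors for the loop algebra}\label{subsec:2.1}

Let $\g=\mathfrak{sl}_{m+1}$. Denote by $y_0,\ldots,y_m$ the standard basis of
$\C^{m+1}$ and by $E_{bc}$ the matrix units. We write $x[j]=x\otimes t^j$ for
elements of $L\g=\g\otimes\C[t,t^{-1}]$. This Lie algebra is generated by
\[
e_i=E_{i-1,i}[-\delta_{i0}],\qquad f_i=E_{i,i-1}[\delta_{i0}]
\qquad(i\in\Z/(m+1)\Z).
\]
The symmetric power $W_a=S^a(\C^{m+1})$ has the basis
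$v_u=\prod_cy_c^{u_c}/u_c!$ labeled by
\[
B_a=\{u=(u_0,\ldots,u_m)\in\Z_{\ge0}^{m+1}\mid u_0+\cdots+u_m=a\}.
\]
For $z\in\C^\times$, let $W_a(z)$ be the $L\g$-module on which $x[j]$ acts as
$z^jx$.

Fix non-negative integers $a_1,\ldots,a_N$ and distinct non-zero complex numbers
$z_1,\ldots,z_N$, and set
\begin{equation}\label{eq:V}
V=W_{a_N}(z_N)\otimes\cdots\otimes W_{a_1}(z_1).
\end{equation}
Evaluation at the points $z_p$ maps $L\g$ onto $\g^{\oplus N}$, so $V$ is
irreducible. We grade $V$ by weights in $\Z^{m+1}$, giving $v_u$ the weight $u$.

The elements
\[
\sigma_i=\exp(f_i)\exp(-e_i)\exp(f_i)\in SL_{m+1}(\C[t,t^{-1}])
\]
act on $V$ by evaluation and on $L\g$ by conjugation. Since
$\sigma_ie_i\sigma_i^{-1}=-f_i$, we have
\begin{equation}\label{eq:ef}
\sigma_i(e_iV)=f_iV.
\end{equation}

\subsection{Crystals}\label{subsec:2.2}

We regard $u\in B_a$ as a collection containing $u_c$ letters $c$. The set $B_a$
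is a crystal of type $A_m^{(1)}$, in which $\tf_i$ replaces one letter $i-1$ by
$i$ and $\te_i$ does the reverse. Let
\[
B=B_{a_N}\otimes\cdots\otimes B_{a_1},
\]
with the tensor product convention of \cite{K}. We write its elements as
$b=(u^1,\ldots,u^N)$ with $u^p\in B_{a_p}$. The weight of $b$ is $\sum_pu^p$.

The tensor product rule takes the following form. Fix $i$. For $p=1,\ldots,N$ in
this order, write a closing bracket for each letter $i-1$ of $u^p$, followed by
an opening bracket for each letter $i$ of $u^p$. Match the brackets as usual.
Then $\ve_i(b)$ is the number of unmatched opening brackets, and $\vp_i(b)$ is
the number of unmatched closing brackets.

Let $S_i$ be the involution of $B$ which reverses every $i$-string. It exchanges
the subsets $\{\ve_i=0\}$ and $\{\vp_i=0\}$. If $\ve_i(b)=0$, then
$S_ib=\tf_i^{\,\vp_i(b)}b$ is obtained from $b$ by replacing $i-1$ by $i$ at all
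unmatched closing brackets.

\subsection{Spaces of coinvariants}\label{subsec:2.3}

For a sequence $\ib=(i_1,\ldots,i_\ell)$ in $\Z/(m+1)\Z$, define
\begin{equation}\label{eq:F}
F_\tau=(\sigma_{i_1}\cdots\sigma_{i_{\tau-1}})\,f_{i_\tau}\,
(\sigma_{i_1}\cdots\sigma_{i_{\tau-1}})^{-1},
\qquad
K(\ib)=\sum_{\tau=1}^\ell F_\tau V,
\end{equation}
and
\[
B(\ib)=\{b\in B\mid
\ve_{i_\tau}(S_{i_{\tau-1}}\cdots S_{i_1}b)=0\ \text{ for }1\le\tau\le\ell\}.
\]
The main result of this section is the following.

\begin{thm}\label{thm:coinv}
There is a basis $\{G(b)\}_{b\in B}$ of $V$, with $G(b)$ of the same weight as
$b$, such that for every sequence $\ib$ the subspace $K(\ib)$ is spanned by the
$G(b)$ with $b\notin B(\ib)$. In particular, $V/K(\ib)$ has a basis of weight
vectors labeled by $B(\ib)$.
\end{thm}

The basis is constructed in subsection \ref{subsec:2.4}. Its behavior under one
reflection is studied in subsection \ref{subsec:2.5}, and the theorem is proved
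in subsection \ref{subsec:2.6}. Factors with $a_p=0$ affect neither $V$ nor $B$,
so we omit them in this section. If no factor remains, the theorem is trivial.

\subsection{The global basis}\label{subsec:2.4}

Let $U_q$ be the quantum affine algebra of type $A_m^{(1)}$ over $\Q(q)$, and
let $U_q'$ be its subalgebra without the degree operator. We follow the
conventions of \cite{K} and write $[n]=(q^n-q^{-n})/(q-q^{-1})$. The
$q$-symmetric power $M_a$ is the $U_q'$-module with basis $v_u$ $(u\in B_a)$ and
action
\begin{equation}\label{eq:Ma}
e_iv_u=[u_{i-1}+1]\,v_{\te_iu},\qquad
f_iv_u=[u_i+1]\,v_{\tf_iu},\qquad
t_iv_u=q^{u_{i-1}-u_i}v_u,
\end{equation}
where a term is zero if $\te_iu$ or $\tf_iu$ is undefined.

A finite-dimensional integrable $U_q'$-module is called \emph{good} in
\cite[Section 8]{K} if it has a bar involution, a crystal base and a global
basis, and its crystal is simple. Simplicity means that the weights of the
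extremal elements are all conjugate under the Weyl group to one weight of
multiplicity one.

The module $M_a$ is good. Indeed, \eqref{eq:Ma} is compatible with the bar
involution fixing each $v_u$. Along an $i$-string, the $v_u$ are obtained from
the first of them by the divided powers $f_i^{(n)}$. They therefore span a
crystal lattice with crystal $B_a$ and form a global basis. The Weyl group acts
on $B_a$ through all permutations of the entries. Hence the extremal elements
are the permutations of $(a,0,\ldots,0)$, and all weights have multiplicity one.

Consider the tensor product of the affinizations
\[
\Mc=M_{a_N}[\zeta_N^{\pm1}]\otimes\cdots\otimes M_{a_1}[\zeta_1^{\pm1}].
\]
On the $p$-th factor, $f_0$ carries an additional factor $\zeta_p$ and $e_0$ a
factor $\zeta_p^{-1}$. Set
\[
R=\Q[q^{\pm1},\zeta_1^{\pm1},\ldots,\zeta_N^{\pm1}],
\]
and let $\Mc_\Q$ be the $R$-span of the tensor products of the $v_u$. Let
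$(L(\Mc),\widehat B)$ be the tensor product of the crystal bases. Thus
$\widehat B=\{\zeta^\nu b\mid\nu\in\Z^N,\ b\in B\}$. The operators $\te_i,\tf_i$
act on $\widehat B$ as they do on $B$, except for multiplication by one of the
$\zeta_p^{\pm1}$ when $i=0$.

Let $v\in\Mc$ be the tensor product of the vectors $v_{(a_p,0,\ldots,0)}$, and
put
\[
\Nc=U_q[\zeta_1^{\pm1},\ldots,\zeta_N^{\pm1}]\,v,\qquad
\Nc_\Q=\Nc\cap\Mc_\Q,\qquad L=\Nc\cap L(\Mc).
\]
We use the following theorem, which is valid for any tensor product of
affinizations of good modules.

\begin{thm}[{\cite[Section 8, Theorem 8.5]{K}}]\label{thm:K}
The pair $(L,\widehat B)$ is a crystal base of $\Nc$. The module $\Nc$ has a bar
involution which fixes $v$ and commutes with the $\zeta_p$, and the triple
$(L,\overline L,\Nc_\Q)$ is balanced. Thus $\Nc$ has a global basis.
\end{thm}

Explicitly, each $\hat b\in\widehat B$ has a unique bar-invariant lift
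$G(\hat b)\in L\cap\Nc_\Q$. These lifts are weight vectors. They form a basis of
$\Nc_\Q$ over $\Q[q^{\pm1}]$, and a basis of $L$ over the ring of rational
functions regular at $q=0$. Uniqueness gives $G(\zeta^\nu b)=\zeta^\nu G(b)$.
Consequently $\Nc_\Q$ is a free $R$-module with basis $\{G(b)\}_{b\in B}$.

Now specialize by the homomorphism $R\to\C$ given by $q\mapsto1$ and
$\zeta_p\mapsto z_p$. By \eqref{eq:Ma} we have $\Mc_\Q\otimes_R\C=V$, with $e_i$
and $f_i$ acting as in subsection \ref{subsec:2.1}.

\begin{lem}\label{lem:spec}
The natural map $\Nc_\Q\otimes_R\C\to V$ is an isomorphism.
\end{lem}

\begin{proof}
The image contains the specialization of $v$, which is non-zero, and it is
stable under all $e_i$ and $f_i$. Since $V$ is irreducible, the map is
surjective. Both spaces have dimension $\#B$.
\end{proof}

We keep the notation $G(b)$ for the resulting basis of $V$.

\subsection{One reflection}\label{subsec:2.5}

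Fix $i$. In this subsection submodules and weights refer to the subalgebra
$\mathfrak{sl}_2$ generated by $e_i$ and $f_i$. Put
$\lambda(b)=\ve_i(b)+\vp_i(b)$, and let $V^\lambda$ be the span of the $G(b)$
with $\lambda(b)\ge\lambda$.

\begin{lem}\label{lem:filt}
Each $V^\lambda$ is a submodule. For every $i$-string consisting of $\lambda+1$
elements, the corresponding vectors $G(b)$ span an irreducible submodule of
$V^\lambda/V^{\lambda+1}$ of highest weight $\lambda$.
\end{lem}

\begin{proof}
The weights of $\Nc$ are bounded by $\sum_pa_p$ in absolute value, so Lemma
\ref{lem:app} of the Appendix applies to $\Nc$. Since $\Nc_\Q$ is stable under
$e_i$ and $f_i$ and has the $G(\hat b)$ as a basis, the relations given there
hold inside $\Nc_\Q$ and can be specialized. It follows that $V^\lambda$ is a
submodule. If $\lambda(b)=\lambda$, then modulo $V^{\lambda+1}$ the vector
$f_iG(b)$ vanishes when $\vp_i(b)=0$, and otherwise equals $G(\tf_ib)$
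multiplied by $\ve_i(b)+1$ and, if $i=0$, by one of the numbers $z_p$. These
factors are non-zero. The same applies to $e_iG(b)$.
\end{proof}

\begin{prop}\label{prop:one}
\begin{enumerate}
\item The subspace $f_iV$ is spanned by the $G(b)$ with $\ve_i(b)>0$, and $e_iV$
is spanned by the $G(b)$ with $\vp_i(b)>0$.
\item If $\vp_i(b)=0$, then $\sigma_iG(b)\in\C^\times G(S_ib)+f_iV$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:filt}, $V^\lambda$ is a direct sum of irreducible modules with
highest weights at least $\lambda$. Therefore
\begin{equation}\label{eq:low}
\text{every vector of $V^\lambda$ of weight less than $\lambda$ belongs to
$f_iV$.}
\end{equation}
If $\ve_i(b)>0$, the weight $\vp_i(b)-\ve_i(b)$ of $G(b)$ is less than
$\lambda(b)$, and so $G(b)\in f_iV$. The codimension of $f_iV$ is the number of
irreducible summands of $V$. By Lemma \ref{lem:filt} this is the number of
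$i$-strings, that is, the number of $b$ with $\ve_i(b)=0$. This proves the first
half of (i), and the second half is symmetric.

Let $\vp_i(b)=0$ and $\lambda=\lambda(b)$. In the irreducible submodule of
$V^\lambda/V^{\lambda+1}$ attached to the string of $b$, the vector $G(b)$ has
the lowest weight and $G(S_ib)$ the highest. Hence, for some $\kappa\ne0$, the
difference $\sigma_iG(b)-\kappa G(S_ib)$ lies in $V^{\lambda+1}$. It has weight
$\lambda$, so it belongs to $f_iV$ by \eqref{eq:low}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coinv}}\label{subsec:2.6}

We use induction on the length of $\ib$. For the empty sequence, $K(\ib)=0$ and
$B(\ib)=B$. Let $\ib$ consist of $i$ followed by a sequence $\jb$. From
\eqref{eq:F} and \eqref{eq:ef} we obtain
\[
K(\ib)=f_iV+\sigma_iK(\jb)=\sigma_i\bigl(e_iV+K(\jb)\bigr).
\]
By the induction hypothesis and Proposition \ref{prop:one} (i), the space
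$e_iV+K(\jb)$ is spanned by $e_iV$ together with the $G(b')$ such that
$\vp_i(b')=0$ and $b'\notin B(\jb)$. Apply $\sigma_i$ and put $b=S_ib'$.
Proposition \ref{prop:one} (ii) shows that $K(\ib)$ is spanned by $f_iV$
together with the $G(b)$ such that $\ve_i(b)=0$ and $S_ib\notin B(\jb)$. Using
Proposition \ref{prop:one} (i) once more, we see that $K(\ib)$ is spanned by the
$G(b)$ with $b$ outside
\[
\{b\in B\mid\ve_i(b)=0,\ S_ib\in B(\jb)\}=B(\ib).
\]
This completes the induction.\qed

\section{Dimension of linear systems}\label{sec:3}

We now return to the product \eqref{eq:X}. We shall see that its linear systems
are governed by the periodic sequence $i_\tau=\tau \bmod (m+1)$.

\subsection{Fat points and box-ball states}\label{subsec:3.1}

Set
\[
U=\bigoplus_{c=1}^m\C^{n_c+1},\qquad
\gamma_c(z)=(1,z,\ldots,z^{n_c})\in\C^{n_c+1}.
\]
The curve $C\subset X$ is parametrized by
$\gamma(z)=([\gamma_1(z)],\ldots,[\gamma_m(z)])$, $z\in\PP^1$. Every
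automorphism of $\PP^1$ is induced by automorphisms of the factors of $X$, so
any $N$ distinct points of $C$ may be taken to be $\gamma(z_1),\ldots,\gamma(z_N)$
with $z_p\in\C^\times$.

For $\db\in\Z_{\ge0}^m$ and $\kb\in\Z_{\ge0}^N$, let $\Lc(\db,\kb)$ be the space
of polynomials on $U$ of multidegree $\db$ which have multiplicity at least
$k_p$ at $\gamma(z_p)$ for all $p$. This space is zero if some $k_p$ exceeds
$|\db|$, and it is unchanged when points of multiplicity zero are added. Without
loss of generality we therefore assume
\begin{equation}\label{eq:a}
N>n_m,\qquad a_p=|\db|-k_p\ge0\quad(1\le p\le N).
\end{equation}
Put
\begin{equation}\label{eq:ell}
s_c=N-n_c-1,\qquad \ell=s_1+\cdots+s_m.
\end{equation}

A \emph{state} is a collection $(u^1,\ldots,u^N)$ with $u^p\in B_{a_p}$. We say
that the $p$-th box contains $u^p_c$ balls of color $c$ $(1\le c\le m)$ and has
$u^p_0$ free places. A \emph{move of color $c$} is made by a carrier, initially
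empty, which visits the boxes $1,\ldots,N$ in turn. At each box it first unloads
as many balls as possible into the free places. It then picks up the balls of
color $c$ which were in the box before its arrival. In formulas, put $h_0=0$ and
\[
g_p=\min(h_{p-1},u^p_0),\qquad h_p=h_{p-1}-g_p+u^p_c.
\]
The move is \emph{possible} if $h_N=0$. In that case it replaces
$(u^p_0,u^p_c)$ by $(u^p_0-g_p+u^p_c,\ g_p)$ and leaves the other entries
unchanged.

For $\tau\ge1$, let $c(\tau)\in\{1,\ldots,m\}$ be congruent to $\tau$ modulo
$m$. A state is \emph{$\ell$-admissible} if moves of colors
$c(1),\ldots,c(\ell)$ can be performed on it in succession. We can now state the
dimension formula.

\begin{thm}\label{thm:main}
Let $X$ be as in \eqref{eq:X}, and use the notation \eqref{eq:a} and
\eqref{eq:ell}. For any $N$ distinct points of $C$, the dimension of
$\Lc(\db,\kb)$ is the number of $\ell$-admissible states with box capacities
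$a_1,\ldots,a_N$ and with $d_c$ balls of color $c$ for each $c$.
\end{thm}

The proof occupies subsections \ref{subsec:3.2}--\ref{subsec:3.4}.

\subsection{The dual space}\label{subsec:3.2}

The next lemma combines apolarity \cite{EI} with the description of tensor
products of symmetric powers by commuting currents. The latter is used in
\cite{FF} for $\mathfrak{sl}_2$, and in \cite[Sections 2.1, 2.2]{FJKLM} in
general.

\begin{lem}\label{lem:dual}
Let $V$ be the module \eqref{eq:V}. The dual of $\Lc(\db,\kb)$ is isomorphic to
the component of weight $(\sum_pa_p-|\db|,\,d_1,\ldots,d_m)$ of
\begin{equation}\label{eq:Q}
V\Big/\sum_{c=1}^m\ \sum_{0\le j<s_c}E_{c0}[j]\,V .
\end{equation}
\end{lem}

\begin{proof}
Let the symmetric algebra $S(U)$ act on polynomials on $U$ by differentiation.
Denote by $J_p\subset S(U)$ the ideal generated by
$\gamma_1(z_p),\ldots,\gamma_m(z_p)$. Fix $p$, and choose a basis of each
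$\C^{n_c+1}$ whose first element is $\gamma_c(z_p)$. A form $f$ of multidegree
$\db$ has multiplicity at least $k_p$ at $\gamma(z_p)$ if and only if each of
its monomials has degree at most $a_p$ in the $m$ first coordinates taken
together. This means that $J_p^{a_p+1}f=0$. Hence $\Lc(\db,\kb)^*$ is the
component of multidegree $\db$ of
\[
Q=S(U)\Big/\sum_{p=1}^NJ_p^{a_p+1}.
\]

Introduce variables $x_{cp}$ for $1\le c\le m$ and $1\le p\le N$, and consider
the homomorphism
\[
\C[x_{cp}]\longrightarrow S(U),\qquad
x_{cp}\longmapsto\frac{\gamma_c(z_p)}{\prod_{p'\ne p}(z_p-z_{p'})}.
\]
It is surjective because $N>n_c$. Lagrange interpolation gives
\[
\sum_{p=1}^N\frac{z_p^h}{\prod_{p'\ne p}(z_p-z_{p'})}=0\qquad(0\le h\le N-2),
\]
so the kernel contains the linear forms $\sum_pz_p^jx_{cp}$ with $0\le j<s_c$.
For each $c$ these are $N-n_c-1$ independent forms. They therefore generate the
kernel, and $Q$ is the quotient by these forms of the algebra
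\[
A=\bigotimes_{p=1}^N\C[x_{1p},\ldots,x_{mp}]\big/(x_{1p},\ldots,x_{mp})^{a_p+1}.
\]

The operators $E_{10},\ldots,E_{m0}$ commute. Applying them to $y_0^a$
identifies $\C[x_1,\ldots,x_m]/(x_1,\ldots,x_m)^{a+1}$ with $W_a$, so that
multiplication by $x_c$ becomes $E_{c0}$. We obtain an isomorphism $A\simeq V$
under which multiplication by $\sum_pz_p^jx_{cp}$ becomes $E_{c0}[j]$. It takes
the component of multidegree $\db$ to the weight space in the statement.
\end{proof}

\subsection{A periodic sequence of reflections}\label{subsec:3.3}

From now on, $\ib=(i_1,\ldots,i_\ell)$ with $i_\tau=\tau\bmod(m+1)$.

\begin{lem}\label{lem:roots}
If $\tau=jm+c$ with $j\ge0$ and $1\le c\le m$, then $F_\tau=\pm E_{c0}[j]$.
Consequently the space \eqref{eq:Q} is $V/K(\ib)$.
\end{lem}

\begin{proof}
Define a basis $\{y_h\}_{h\in\Z}$ of $\C^{m+1}[t,t^{-1}]$ by $y_{h+m+1}=ty_h$.
For $h\equiv i \bmod (m+1)$, the operator $f_i$ sends $y_{h-1}$ to $y_h$, and
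$\sigma_i$ exchanges these two vectors up to sign. The remaining basis vectors
are killed by $f_i$ and fixed by $\sigma_i$. Thus
$\sigma_{i_1}\cdots\sigma_{i_\tau}$ induces a permutation $w_\tau$ of $\Z$ which
commutes with translation by $m+1$.

Let $\pi(h)$ be the $h$-th positive integer not divisible by $m+1$, so that
$\pi(jm+c)=j(m+1)+c$. We claim that
\begin{equation}\label{eq:w}
w_\tau(\tau)=0,\qquad w_\tau(\tau+h)=\pi(\tau+h)\quad(1\le h\le m).
\end{equation}
This is clear for $\tau=0$. Suppose it holds for $\tau-1$. Then
$w_\tau(\tau)=w_{\tau-1}(\tau-1)=0$. For $1\le h<m$ we have
$w_\tau(\tau+h)=w_{\tau-1}(\tau+h)=\pi(\tau+h)$. Finally,
\[
w_\tau(\tau+m)=w_{\tau-1}(\tau+m+1)=\pi(\tau)+m+1=\pi(\tau+m).
\]
This proves \eqref{eq:w}. Applied with $\tau-1$ in place of $\tau$, it shows
that $F_\tau$ sends $y_0$ to $\pm y_{\pi(\tau)}=\pm t^jy_c$ and kills
$y_1,\ldots,y_m$. Hence $F_\tau=\pm E_{c0}[j]$.

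The condition in \eqref{eq:X} says that $s_1\ge\cdots\ge s_m\ge s_1-1$. Under
this condition, the integers $jm+c$ with $1\le c\le m$ and $0\le j<s_c$ are
exactly $1,\ldots,\ell$. The last assertion follows.
\end{proof}

The next lemma is the form, for a finite row of boxes, of the factorization
found in \cite{HKT}.

\begin{lem}\label{lem:bbs}
An element of $B$ belongs to $B(\ib)$ if and only if it is an $\ell$-admissible
state.
\end{lem}

\begin{proof}
For $\tau\ge0$, let us read an element of $B$ \emph{at time $\tau$} as follows.
The letter $\tau$ stands for a free place. For $1\le h\le m$, the letter
$\tau+h$ stands for a ball of color $c(\tau+h)$. Letters are taken modulo $m+1$.
At time $0$ this is the reading of subsection \ref{subsec:3.1}. In passing from
time $\tau-1$ to time $\tau$, the letters $\tau-1$ and $\tau$ exchange their
meanings, because $c(\tau+m)=c(\tau)$. The other letters keep theirs.

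Read $b\in B$ at time $\tau-1$, and form the brackets of subsection
\ref{subsec:2.2} for $i=i_\tau$. Each box contributes a closing bracket for
every free place, followed by an opening bracket for every ball of color
$c(\tau)$. By induction on $p$, the number of closing brackets of the $p$-th box
which are matched is $g_p$, and the number of brackets still open after that box
is $h_p$. Therefore $\ve_i(b)=h_N$, and the move of color $c(\tau)$ is possible
if and only if $\ve_i(b)=0$.

Suppose that it is possible, and read $S_ib$ at time $\tau$. An unmatched
closing bracket has changed from the letter $\tau-1$ to the letter $\tau$, so it
remains a free place. A matched closing bracket keeps the letter $\tau-1$, so it
becomes a ball of color $c(\tau)$. An opening bracket keeps the letter $\tau$,
so it becomes a free place. This is exactly the result of the move. The lemma
follows by induction on $\tau$.
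\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:3.4}

By Lemmas \ref{lem:dual} and \ref{lem:roots}, $\Lc(\db,\kb)^*$ is the component
of $V/K(\ib)$ of weight $(\sum_pa_p-|\db|,\,d_1,\ldots,d_m)$. By Theorem
\ref{thm:coinv}, it has a basis labeled by the elements of $B(\ib)$ of that
weight. By Lemma \ref{lem:bbs}, these are the $\ell$-admissible states with
$d_c$ balls of color $c$ for each $c$.\qed

\subsection{Scrolls and general points}\label{subsec:3.5}

Write $n+1=\sum_c(n_c+1)$, so that the projective space of lines in $U$ is
$\PP^n$. The vectors $\gamma_1(z),\ldots,\gamma_m(z)$ span a linear subspace
$\Lambda(z)\subset\PP^n$ of dimension $m-1$. These subspaces are the rulings of
the rational normal scroll $S(n_1,\ldots,n_m)$, and \eqref{eq:X} is the
condition that the scroll be balanced.

\begin{cor}\label{cor:scroll}
Let $\Lambda_1,\ldots,\Lambda_N$ be distinct rulings of a balanced rational
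normal scroll $S(n_1,\ldots,n_m)\subset\PP^n$, with $N>n_m$. Let $Z$ be the
scheme defined by $\bigcap_pI(\Lambda_p)^{k_p}$. For $d\ge\max_pk_p$, the
Hilbert function of $Z$ is
\[
H_Z(d)=\binom{n+d}{n}-\#\{(mN-n-1)\text{-admissible states with $d$ balls}\},
\]
where there are $m$ colors and the capacities are $d-k_1,\ldots,d-k_N$. For
smaller $d$ we have $H_Z(d)=\binom{n+d}{n}$. In particular $H_Z$ does not depend
on the choice of the rulings.
\end{cor}

\begin{proof}
Take $\Lambda_p=\Lambda(z_p)$. In the coordinates used in the proof of Lemma
\ref{lem:dual}, the ideal $I(\Lambda_p)$ is generated by all coordinates except
the $m$ first ones. Hence the ideal of $Z$ is multigraded, and its component of
multidegree $\db$ is $\Lc(\db,\kb)$. Sum the formula of Theorem \ref{thm:main}
over all $\db$ with $|\db|=d$, noting that $\ell=mN-n-1$.
\end{proof}

In the next statement $n$ is an arbitrary positive integer.

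\begin{cor}\label{cor:general}
Take $n+3$ points of $\PP^n\times(\PP^{n+1})^{m-1}$ whose projections to each
factor are in linearly general position. Let $0\le k_p\le|\db|$. The dimension
of the space of forms of multidegree $\db$ with multiplicity at least $k_p$ at
the $p$-th point is the number of states, with capacities $|\db|-k_p$ and $d_c$
balls of color $c$, on which the moves of colors $1,2,\ldots,m,1$ can be
performed in succession.
\end{cor}

\begin{proof}
The projections to $\PP^n$ lie on a rational normal curve, so in suitable
coordinates they are $[\gamma_1(z_p)]$ with distinct $z_p\in\C^\times$. For
$c\ge2$, both the given projections and the points $[\gamma_c(z_p)]$ are
projective frames of $\PP^{n+1}$. They therefore differ by an automorphism of
that factor. Thus we may assume that the points lie on $C$, and Theorem
\ref{thm:main} applies with $s_1=2$ and $s_2=\cdots=s_m=1$.
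\end{proof}

\noindent{\it Example.}\quad
Consider plane quartics which are singular at five general points. Here $m=1$
and $\ell=2$, and there are four balls in five boxes of capacity $2$. Listing
the number of balls in each box, we find that the only admissible state is the
first term of
\[
(2,0,2,0,0)\to(0,2,0,2,0)\to(0,0,2,0,2).
\]
The dimension is $1$, although the points impose $15$ conditions on a space of
dimension $15$. The solution is the square of the conic.
\medskip

\noindent{\it Example.}\quad
Consider forms of bidegree $(1,2)$ on $\PP^2\times\PP^3$ which are singular at
five general points. All capacities are $1$, and the moves have colors $1,2,1$.
Write $0$ for an empty box and $c$ for a box with a ball of color $c$. The only
admissible state is the first term of
\[
2\,1\,0\,2\,0\ \to\ 2\,0\,1\,2\,0\ \to\ 0\,2\,1\,0\,2\ \to\ 0\,2\,0\,1\,2 .
\]
If $\xi_j$ and $\eta_j$ are the coordinates on the two factors, the linear
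system is therefore spanned by
\[
\det\begin{pmatrix}
\xi_0&\xi_1&\xi_2\\ \eta_0&\eta_1&\eta_2\\ \eta_1&\eta_2&\eta_3
\end{pmatrix},
\]
which is singular along $C$ because the matrix has rank one there.

\appendix
\section{A lemma on global bases}

Here we prove the property of global bases used in Lemma \ref{lem:filt}. The
argument is the standard one for based modules \cite[Section 27.1]{L}. We give
it because the weight spaces of our module are infinite-dimensional.

Let $\Nc$ be an integrable $U_q(\mathfrak{sl}_2)$-module whose weights are
bounded. Suppose it has a crystal base $(L,B)$, a bar involution, and a
$\Q[q^{\pm1}]$-form $\Nc_\Q$ stable under divided powers, which together define
a global basis $\{G(b)\}_{b\in B}$. Put $\lambda(b)=\ve(b)+\vp(b)$ and $G(0)=0$.
Let $\Nc^\lambda$ be the span of the $G(b)$ with $\lambda(b)\ge\lambda$.

\begin{lem}\label{lem:app}
Each $\Nc^\lambda$ is a submodule. If $\lambda(b)=\lambda$, then
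\[
fG(b)\equiv[\ve(b)+1]\,G(\tf b),\qquad
eG(b)\equiv[\vp(b)+1]\,G(\te b)\pmod{\Nc^{\lambda+1}}.
\]
\end{lem}

\begin{proof}
We use induction on the largest weight $\lambda$ of $\Nc$. No element $b$ has
$\lambda(b)>\lambda$, and the elements with $\lambda(b)=\lambda$ form the
strings which begin at weight $\lambda$. Let $b$ have weight $\lambda$. Then
$eG(b)=0$. For $0\le j\le\lambda$, the vector $f^{(j)}G(b)=\tf^jG(b)$ is
bar-invariant, belongs to $L\cap\Nc_\Q$, and reduces to $\tf^jb$ modulo $qL$. By
the uniqueness of the global basis,
\[
f^{(j)}G(b)=G(\tf^jb).
\]
Thus $\Nc^\lambda$ is the submodule generated by the vectors of weight
$\lambda$, and the two relations hold in it as equalities.

The images of $L$ and $\Nc_\Q$ in $\Nc/\Nc^\lambda$ are free on the remaining
vectors $G(b)$. The bar involution descends to the quotient, and the Kashiwara
operators commute with the projection. Hence $\Nc/\Nc^\lambda$ satisfies the
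same hypotheses, with crystal $\{b\mid\lambda(b)<\lambda\}$ and with the images
of the $G(b)$ as its global basis. Either it is zero or its largest weight is
less than $\lambda$, and the induction hypothesis applies.
\end{proof}

\end{document}
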